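\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\subword}{\preccurlyeq}
\newcommand{\supword}{\succcurlyeq}
\newcommand{\rea}{\mathop{\mathtt{rea}}\nolimits}
\newcommand{\wri}{\mathop{\mathtt{wri}}\nolimits}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\ttf}{\mathtt{f}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\runin}[1]{\medskip\noindent\emph{#1}}

\title{Flat lossy channel machines via subword inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

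\begin{abstract}
We give an elementary proof of Schnoebelen's theorem on \emph{flat}
Lossy Channel Machines: their reachability, repeated reachability,
nontermination and unboundedness problems are $\NP$-complete.
The upper bounds rest on two short observations about subwords: only
the first and the last iteration of a cycle need to be checked, and a
cycle that is iterated too often can be iterated once less.
A single reduction gives the lower bounds for acyclic and for
single-path machines, with one channel and two letters.
\end{abstract}

\section{Introduction}
\label{sec-intro}

\noindent
\emph{Lossy channel machines,} or LCMs, are finite automata equipped
with FIFO queues from which messages may vanish. Losses make
termination and reachability decidable~\cite{finkel94,AJ96}, though not
primitive recursive~\cite{CS08}, while boundedness remains
undecidable~\cite{mayr03}.

\runin{Flat LCMs.}
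A machine is \emph{flat} when each control location lies on at most one
cycle. Such machines arise when verification proceeds by accelerating
loops, with reliable channels~\cite{BH99} or with lossy
ones~\cite{ACBJ04}. Their complexity is known.

\begin{theorem}[Schnoebelen~\cite{Sch21}]
\label{thm-main}
For flat LCMs, each of reachability, repeated reachability,
nontermination and unboundedness is $\NP$-complete.
\end{theorem}

The difficulty is that a shortest run may turn exponentially many times
around a cycle, with exponentially long channel contents. One has to
bound the number of turns, and then to validate the run without
executing it.

\runin{Our contribution.}
We prove Theorem~\ref{thm-main} without ever computing the effect of an
iterated cycle. A path can be executed exactly when, for each of its
prefixes, the word read is a subword of the word made available so far.
We reason directly on these inequalities.
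\begin{itemize}
\item \emph{Bounding.} If $u^ny$ is a subword of $xv^n$ and
  $n>|v|\,|y|$, then $u^{n-1}y$ is a subword of $xv^{n-1}$. This is
  proved by counting the places where $|v|$ consecutive letters can be
  erased, and it bounds the number of turns.
\item \emph{Validating.} If $su^k$ is a subword of $tv^k$ for $k=0$ and
  for $k=n$, then it is so for all $k$ in between. This has a two-line
  proof, and it leaves only linearly many inequalities to be tested,
  which the greedy algorithm does.
\end{itemize}
Two further lemmas on the same inequalities reduce the other three
problems to reachability. The only outside results that we use are
K\H{o}nig's Lemma and the $\NP$-hardness of $\SAT$.

\runin{Outline.}
Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-runs} turns
runs into inequalities and bounds the number of turns.
Section~\ref{sec-NP} gives the algorithm for reachability, and
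Section~\ref{sec-liveness} those for the other problems. The lower
bounds are in Appendix~\ref{app-hardness}, and machines with several
channels in Appendix~\ref{app-channels}.

\runin{Related work.}
We know of two earlier proofs. The one in~\cite{Sch21} follows the
backward-reachability algorithm through a cycle letter by letter,
obtains a closed form for iterated predecessors in terms of fractional
powers, derives from it a bound on the number of turns, and recomputes
the closed form on words compressed by straight-line programs.
Unboundedness needs an additional forward analysis and a lemma
from~\cite{ACBJ04}. Our proof dispenses with all of these steps.
Finkel and Praveen~\cite{FP20} prove that reachability is in $\NP$ by
passing to front-lossy machines and adapting a construction
of~\cite{EGM12}, which goes through multi-head pushdown automata, Parikh
images of context-free grammars, and existential Presburger arithmetic.

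We keep the overall plan of~\cite{Sch21}: guess the number of turns,
bound it from right to left by a bilinear estimate, and reduce liveness
to reaching the least contents that sustains a cycle. Describing runs
by inequalities on prefixes is not new either. It is the link between
lossy channels and the \emph{direct} solutions of Post's Embedding
Problem~\cite{CS07,KS15}, and a variant appears
in~\cite[App.~B]{Sch21}. Such solutions are shortened in~\cite{KS15} by
cutting lemmas that are applied through Higman's Lemma. Finally,
checking only the two extreme iterations is a familiar device for
counter loops with convex guards.

\section{Preliminaries}
\label{sec-prelim}

For words over a finite alphabet $\Sigma$, $w\subword x$ means that $w$
is a \emph{subword} of $x$, i.e., is obtained from $x$ by erasing
letters. An \emph{embedding} is a choice of the positions that are
kept. A \emph{factor} is a contiguous subword, $\epsilon$ is the empty
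word, and $u^\omega$ is $uuu\cdots$. Inequalities can be concatenated.
Conversely they can be \emph{split}: a subword of $st$ can be written
$w_1w_2$ with $w_1\subword s$ and $w_2\subword t$. We record three
folklore consequences (see e.g.~\cite[\S2]{KS15} for similar facts).

\begin{lemma}
\label{lem-split}
(a) If $ww'\subword st$ then $w\subword s$ or $w'\subword t$.\\
(b) If $sw\subword st$ then $w\subword t$.\\
(c) Let $R$ be a finite or infinite word, and $x'$ the longest prefix
of $R$ with $x'\subword x$. If $w$ is a prefix of $R$ and
$w\subword xt$, then $w\subword x't$.
\end{lemma}
\begin{proof}
Split the assumed inequality, writing its left side as $w_1w_2$. In
(a), $w$ is a prefix of $w_1$ or $w'$ is a suffix of $w_2$. In (b),
$|w_1|\leq|s|$, so $w$ is a suffix of $w_2$. In (c), $w_1$ is a prefix
of $x'$.
\end{proof}

\runin{LCMs.}
We use the model and notation of~\cite{Sch21}. An LCM
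$S=\langle Q,\Sigma,\Delta\rangle$ is a finite directed graph on a set
$Q$ of \emph{locations}. Its edges, the \emph{rules} in $\Delta$, are
labelled by \emph{actions} $!w$ (write $w$) or $?w$ (read $w$), with
$w\in\Sigma^*$. For a sequence $\sigma$ of actions, $\rea(\sigma)$ and
$\wri(\sigma)$ are the concatenations of the words that it reads and
writes, respectively.

\runin{Semantics.}
An action $\theta$ may change the channel contents from $x$ to $y$,
written $x\step{\theta}y$, when
\[
\rea(\theta)\,y\;\subword\;x\,\wri(\theta)\:.
\]
That is, $y\subword xw$ for $!w$, and $wy\subword x$ for $?w$. For a
sequence $\sigma$, the relation $\step{\sigma}$ is obtained by
composition, with the convention that $x\step{\epsilon}y$ means
$y\subword x$. It is \emph{monotonic}: $x'\supword x\step{\sigma}y
\supword y'$ implies $x'\step{\sigma}y'$.

A \emph{configuration} is a pair $(q,x)\in Q\times\Sigma^*$. There is a
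step from $(q,x)$ to $(q',y)$ when some rule from $q$ to $q'$ has a
label $\theta$ with $x\step{\theta}y$. A \emph{run} is a sequence of
steps. We write $c\step{*}c'$ if there is a run from $c$ to $c'$, and
$c\step{+}c'$ if there is a non-empty one.

Given $S$ and a configuration $c$, \emph{reachability} asks whether
$c\step{*}c'$ for a given $c'$, \emph{nontermination} whether $c$ has an
infinite run, \emph{repeated reachability} whether it has one that
visits a given location infinitely often, and \emph{unboundedness}
whether infinitely many configurations are reachable from $c$.

\runin{Flat LCMs.}
$S$ is \emph{flat} if no location lies on two distinct elementary
cycles. When $q$ lies on a cycle, $\sigma_q$ denotes the label of that
cycle, read from $q$. A rule inside a strongly connected component
belongs to an elementary cycle, so at most one rule leaves a given
location and stays in its component. Hence a path from $q$ to $q$ just
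repeats the cycle on $q$, and an infinite path eventually stays on one
cycle. If we cut a finite path at the last visit to its first location,
take one more rule, and repeat, we write its label as
\begin{equation}
\label{eq-scheme}
\rho_1^{n_1}\rho_2^{n_2}\cdots\rho_m^{n_m}\:,
\qquad m<2|Q|\:,\quad n_1,\ldots,n_m\geq1\:,
\end{equation}
where each $\rho_i$ labels either the cycle on the current location, or
a single rule, in which case $n_i=1$.

\runin{$\NP$-hardness.}
The lower bounds hold for two very restricted classes.
A \emph{single-path} machine is a line with cycles attached to some of
its locations. An \emph{acyclic} machine has no cycle, except that, as
in the reduction of~\cite{Sch21}, we allow one self-loop on its last
location for the three problems that would otherwise be trivial.

\begin{theorem}[Proof in Appendix~\ref{app-hardness}]
\label{thm-hard}
The four problems are $\NP$-hard for acyclic machines and for
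single-path machines, whether channels are lossy or reliable. This
holds with one channel and two letters, and also with several channels
and one letter.
\end{theorem}

\section{Runs as subword inequalities}
\label{sec-runs}

\subsection{Eliminating intermediate contents}

\begin{lemma}
\label{lem-runs}
$x\step{\sigma}y$ if, and only if,
\begin{align}
\rea(\tau)&\subword x\,\wri(\tau)
\quad\text{for every proper prefix $\tau$ of $\sigma$, and}
\tag{P}\label{eq-P}\\
\rea(\sigma)\,y&\subword x\,\wri(\sigma)\:.
\tag{F}\label{eq-F}
\end{align}
\end{lemma}
\begin{proof}
By induction on $\sigma$, the empty case being our convention. Let
$\sigma=\tau\theta$.

$(\Rightarrow)$: Assume $x\step{\tau}z\step{\theta}y$. The induction
hypothesis gives \eqref{eq-P} for the proper prefixes of $\tau$, and
$\rea(\tau)\,z\subword x\,\wri(\tau)$. The latter yields \eqref{eq-P}
for $\tau$, as well as
$\rea(\sigma)\,y\subword\rea(\tau)\,z\,\wri(\theta)\subword
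x\,\wri(\sigma)$.

$(\Leftarrow)$: By the induction hypothesis it is enough to find $z$
with $\rea(\tau)\,z\subword x\,\wri(\tau)$ and $z\step{\theta}y$. For
$\theta={?w}$, take $z=wy$. For $\theta={!w}$, split \eqref{eq-F} into
$\rea(\tau)\,y=w_1w_2$ with $w_1\subword x\,\wri(\tau)$ and
$w_2\subword w$. If $w_2$ is a suffix of $y$, define $z$ by $y=zw_2$.
Otherwise $y\subword w$, and $z=\epsilon$ works by \eqref{eq-P}.
\end{proof}

All the left sides in Lemma~\ref{lem-runs} are prefixes of
$\rea(\sigma)\,y$. Lemma~\ref{lem-split}(c) therefore lets us discard
the useless letters of $x$:

\begin{lemma}
\label{lem-trim}
Assume $x\step{\sigma}y$, and let $R$ be a finite or infinite word that
begins with $\rea(\sigma)\,y$. Then $x'\step{\sigma}y$, where $x'$ is
the longest prefix of $R$ with $x'\subword x$. \qed
\end{lemma}

\subsection{Cycles: dropping one iteration}

\begin{lemma}
\label{lem-drop}
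If $x\step{\sigma^n}y$ and $n>|\wri(\sigma)|\cdot|y|$, then
$x\step{\sigma^{n-1}}y$.
\end{lemma}
\begin{proof}
Let $u=\rea(\sigma)$ and $v=\wri(\sigma)$. Condition \eqref{eq-P}
passes from $\sigma^n$ to $\sigma^{n-1}$, so we only have to deduce
$u^{n-1}y\subword xv^{n-1}$ from $u^ny\subword xv^n$. This is clear when
$v=\epsilon$, so assume $v\neq\epsilon$ and fix an embedding of $u^ny$
in $xv^n$.

Call \emph{window} an interval of $|v|$ consecutive positions in $v^n$.
There are $(n-1)|v|+1$ windows, and erasing any one of them turns
$xv^n$ into $xv^{n-1}$. A window is \emph{bad} if it contains an
embedded letter of $y$, or embedded letters of two different copies of
$u$. In the second case it contains both the last letter of some copy
and the first letter of the next one. A position lies in at most $|v|$
windows, and two distinct positions lie together in at most $|v|-1$.
So the number of bad windows is at most
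\[
|v|\,|y|+(n-1)(|v|-1)\;\leq\;(n-1)|v|\:.
\]
Thus some window is not bad. Erasing it spares $y$ and at least $n-1$
copies of $u$.
\end{proof}

\subsection{Bounding runs}

Let $N\geq2$ be the size of the instance, taken large enough to exceed
$|Q|$, $|y|$, and the total length of the words in the rules.

\begin{proposition}
\label{prop-bound}
If $(q,x)\step{+}(q',y)$ in a flat LCM, then this is witnessed by a
non-empty path of the form \eqref{eq-scheme} with all $n_i\leq N^{3m}$.
\end{proposition}
\begin{proof}
Take a shortest non-empty witnessing path. Fix $i$, write its label as
$\alpha\,\rho_i^{n_i}\beta$, and let $r_i=1+|\rea(\beta)\,y|$. We have
\[
x\step{\alpha}z\step{\rho_i^{n_i}}z'\step{\beta}y
\]
for some $z,z'$. By Lemma~\ref{lem-trim} and monotonicity we may assume
that $z'$ is a prefix of $\rea(\beta)\,y$, so $|z'|<r_i$. If
$n_i>Nr_i$, then $\rho_i$ labels a cycle, and Lemma~\ref{lem-drop}
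removes one turn, giving a shorter non-empty witness. Hence
$n_i\leq Nr_i$.

Now $r_m\leq N$ and
$r_{i-1}=r_i+n_i|\rea(\rho_i)|\leq(1+N^2)\,r_i\leq N^3r_i$. Therefore
$r_i\leq N^{3m-2}$ and $n_i\leq N^{3m}$ for all $i$.
\end{proof}

\section{Power words and an $\NP$ algorithm for reachability}
\label{sec-NP}

Proposition~\ref{prop-bound} provides a witness of polynomial size. It
remains to check it.

\subsection{Power words}

A \emph{power word}~\cite{LW19} is an expression
$u_1^{n_1}\cdots u_m^{n_m}$ in which the words $u_i$ are given
explicitly and the exponents in binary. We call the $u_i^{n_i}$ its
\emph{blocks}. For words given by arbitrary straight-line programs,
the subword test is $\PSPACE$-complete~\cite{lohrey26}. For power words
it is easy (see~\cite[App.~A]{Sch21} for a related test).

\begin{lemma}
\label{lem-greedy}
Given two power words, one can decide in polynomial time whether the
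first is a subword of the second.
\end{lemma}
\begin{proof}
Discard empty blocks and run the greedy algorithm, which keeps a
pointer in each word. At each step it advances the second pointer, and
also the first one if the two letters pointed at were equal. It stops
when a word is exhausted, and accepts if the first word is.

Call \emph{phase} a maximal period during which the pointers stay in
the same two blocks $u^a$ and $v^b$. There are no more phases than
blocks. Within a phase, a step depends only on the offsets of the
pointers modulo $|u|$ and $|v|$. So after at most $|u|\,|v|$ steps the
phase has ended or a pair of offsets has recurred. In the second case
the pointers have moved by some $(d,e)$ between the two occurrences, in
$e\leq|u|\,|v|$ steps, and these steps repeat until the phase ends. Use
division to add at once the largest multiple of $(d,e)$ that keeps both
pointers in their blocks. The phase then ends within $e$ more steps.
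\end{proof}

\subsection{Checking the first and last iterations}

Condition \eqref{eq-P} consists of exponentially many inequalities, but
almost all of them are redundant.

\begin{lemma}
\label{lem-ends}
If $s\subword t$ and $su^n\subword tv^n$, then $su^k\subword tv^k$ for
all $0\leq k\leq n$.
\end{lemma}
\begin{proof}
If $u\subword v$, append $u^k\subword v^k$ to the first inequality.
Otherwise Lemma~\ref{lem-split}(a) lets us cancel a final $u$ against a
final $v$ in the second one, and we do so $n-k$ times.
\end{proof}

\begin{proposition}
\label{prop-check}
Given words $x,y$ and a sequence of actions
$\sigma=\rho_1^{n_1}\cdots\rho_m^{n_m}$ with exponents in binary, one
can decide $x\step{\sigma}y$ in polynomial time.
\end{proposition}
\begin{proof}
We check the conditions of Lemma~\ref{lem-runs}. Condition \eqref{eq-F}
is one comparison of power words. The proper prefixes of $\sigma$ are
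the sequences
\[
\tau=\alpha\,\rho_i^k\rho'=\alpha\rho'\,(\rho''\rho')^k\:,
\]
where $\alpha=\rho_1^{n_1}\cdots\rho_{i-1}^{n_{i-1}}$,
$\rho_i=\rho'\rho''$ with $\rho''$ non-empty, and $0\leq k<n_i$. For
fixed $i$ and $\rho'$, condition \eqref{eq-P} reads $su^k\subword tv^k$
with
\[
s=\rea(\alpha\rho')\:,\quad t=x\,\wri(\alpha\rho')\:,\quad
u=\rea(\rho''\rho')\:,\quad v=\wri(\rho''\rho')\:.
\]
By Lemma~\ref{lem-ends} it is enough to check it for $k=0$ and
$k=n_i-1$. In total we make at most $1+2\sum_i|\rho_i|$ calls to
Lemma~\ref{lem-greedy}.
\end{proof}

\begin{theorem}
\label{thm-reach}
For flat LCMs, deciding $c\step{+}c'$ and deciding $c\step{*}c'$ are in
$\NP$.
\end{theorem}
\begin{proof}
For $c\step{+}c'$, guess a non-empty path \eqref{eq-scheme} between the
two locations, with exponents at most $N^{3m}$
(Proposition~\ref{prop-bound}), and apply Proposition~\ref{prop-check}.
For $c\step{*}c'$, also accept when $c=c'$.
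\end{proof}

\section{$\NP$ algorithms for infinite behaviours}
\label{sec-liveness}

Fix a non-empty sequence $\sigma$ of actions, with $u=\rea(\sigma)$ and
$v=\wri(\sigma)$. Say that a word $x$ is \emph{live} if
$x\step{\sigma^n}\epsilon$ for all $n$. Liveness has a short
certificate.

\begin{lemma}
\label{lem-live}
If $x$ is live, there is $p\subword x$ with $p\step{\sigma}p$ and
$|p|\leq2|u|$.
\end{lemma}
\begin{proof}
If $u=\epsilon$, take $p=\epsilon$. Otherwise Lemma~\ref{lem-trim} shows
that every live word has, as a subword, a live prefix of $u^\omega$.
Let $p$ be the shortest live prefix of $u^\omega$. Then $p$ is a
subword of every live word, including $x$.

For each $n$ there is $z$ with
$p\step{\sigma}z\step{\sigma^n}\epsilon$. Since $|z|\leq|pv|$, a single
$z$ serves for infinitely many $n$, and is therefore live. Thus
$p\subword z$ and $p\step{\sigma}p$.

To bound $p$, write $p=u^ku_1$ with $u=u_1u_2$. Condition \eqref{eq-F}
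gives $p\,u_2u_1=up\subword pv$, so $u_2u_1\subword v$ by
Lemma~\ref{lem-split}(b). Then $p'=uu_1$ satisfies $p'\step{\sigma}p'$:
\eqref{eq-P} holds because $p'$ begins with $u$, and \eqref{eq-F}
because $up'=p'u_2u_1\subword p'v$. So $p'$ is a live prefix of
$u^\omega$, and $|p|\leq|p'|\leq2|u|$.
\end{proof}

Say that $\sigma$ is \emph{increasing} if $v\neq\epsilon$ and $u$ is a
subword of every factor of length $|v|-1$ of $vv$. This can be tested in
polynomial time. It replaces the condition $u^{|v|}\subword v^{|v|-1}$
used in~\cite{Sch21}, which comes from~\cite{ACBJ04}.

\begin{lemma}
\label{lem-growth}
(i) If $\sigma$ is increasing and $x$ is live, then for every $n$ there
is $y$ with $x\step{\sigma^n}y$ and $|y|=n$.\\
(ii) If $\sigma$ is not increasing and $x\step{\sigma^n}y$, then
$|y|\leq(|x|+1)(|v|+1)$.
\end{lemma}
\begin{proof}
(i) Cut $v^n$ into $n$ factors of length $|v|-1$, followed by a word $y$
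of length $n$. Each of these factors has $u$ as a subword, so
$u^ny\subword v^n$. This gives \eqref{eq-F}, and liveness gives
\eqref{eq-P}.

(ii) Fix an embedding of $u^ny$ in $xv^n$. If $v=\epsilon$ then
$|y|\leq|x|$. Otherwise some factor $f$ of $vv$, of length $|v|-1$, does
not have $u$ as a subword. In particular $u\neq\epsilon$. Read
cyclically, $f$ covers all positions of $v$ but one. Mark this position
in each of the $n$ copies of $v$, and mark all positions of $x$, which
makes $n+|x|$ marks.

An interval without marks spells a factor of $f$. So the interval
spanned by each embedded copy of $u$ contains a mark. These $n$
intervals are disjoint and precede the last $|y|$ positions of $xv^n$,
which thus contain at most $|x|$ marks. Since any $|v|$ consecutive
positions contain a mark, $|y|<(|x|+1)|v|$.
\end{proof}

We return to a flat LCM with initial configuration $c$. A \emph{lasso
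at $q$}, for a location $q$ on a cycle, is a word $p$ such that
\[
c\step{*}(q,p)\:,\qquad p\step{\sigma_q}p\:,\qquad
|p|\leq2|\rea(\sigma_q)|\:.
\]

\begin{lemma}
\label{lem-lasso}
(i) Some run from $c$ visits $q$ infinitely often if, and only if,
there is a lasso at $q$.\\
(ii) Infinitely many configurations are reachable from $c$ if, and only
if, there is a lasso at some $q$ for which $\sigma_q$ is increasing.
\end{lemma}
\begin{proof}
(i) A lasso yields such a run. Conversely, let $(q,z)$ occur on such a
run. By flatness $z$ is live for $\sigma_q$. Take $p\subword z$ as in
Lemma~\ref{lem-live}. By monotonicity $z\step{\sigma_q}p$, so $p$ is a
lasso at $q$.

(ii) A lasso is live, so the ``if'' direction is
Lemma~\ref{lem-growth}(i). Conversely, each configuration has finitely
many successors, so K\H{o}nig's Lemma gives an infinite run from $c$
whose configurations are pairwise distinct. It visits some $q$
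infinitely often, so there is a lasso at $q$ by (i). The contents at
these visits have unbounded lengths, and all are obtained from the
first one by iterating $\sigma_q$. By Lemma~\ref{lem-growth}(ii),
$\sigma_q$ is increasing.
\end{proof}

\begin{theorem}
\label{thm-liveness}
For flat LCMs, repeated reachability, nontermination and unboundedness
are in $\NP$.
\end{theorem}
\begin{proof}
Guess $p$ and check that it is a lasso at $q$, using
Theorem~\ref{thm-reach} and Lemma~\ref{lem-runs}. For repeated
reachability $q$ is given, and for the other two problems it is
guessed. For unboundedness, check also that $\sigma_q$ is increasing.
\end{proof}

Repeated reachability of a \emph{configuration} $c'$ is in $\NP$ too,
since it amounts to $c\step{*}c'\step{+}c'$. Theorems~\ref{thm-hard},
\ref{thm-reach} and~\ref{thm-liveness} together prove
Theorem~\ref{thm-main}.

\section{Conclusion}

The $\NP$ upper bounds for flat LCMs follow from a few facts about
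inequalities between periodic words. In particular, the algorithm needs
no representation of the exponentially long channel contents. The finer
analysis in~\cite{Sch21} does give information that we have not sought,
namely an explicit description of predecessor sets and a tight bound on
the number of backward iterations. It is natural to ask whether
Lemmas~\ref{lem-drop} and~\ref{lem-ends} have counterparts for channels
in which only some kinds of messages can be lost.

\appendix

\section{$\NP$-hardness: proof of Theorem~\ref{thm-hard}}
\label{app-hardness}

In~\cite[App.~C]{Sch21} there are two reductions from $\SAT$, one for
each class of machines. We borrow three of their ideas: a valuation
circulates in the channel, a final test excludes losses, and letters
are renamed at each pass to force termination. One reduction then
serves both classes. It also covers single-path lossy machines over two
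letters, a case left aside there.

\runin{The program.}
Let $\phi=C_1\land\cdots\land C_m$ be a CNF formula over variables
$X_1,\ldots,X_n$, and let $L=nm$. We first use an ordered alphabet
$\Gamma$. It begins with $a_1,\ldots,a_n$, continues with the letters
$[j,t]$ for $0\leq j,t\leq m$, sorted by increasing \emph{stage} $t$,
and ends with $\Box$. Every $[j,m+1]$ stands for $\Box$. For a literal
$\ell$, let $w_\ell=[j_1,0]\cdots[j_m,0]$, where $j_k=k$ if $\ell$
occurs in $C_k$ and $j_k=0$ otherwise.

An \emph{instruction} $u\mapsto v$ performs $?u$ and then $!v$. Let
$T_t$ consist of $L$ successive copies of the list of optional
instructions $[j,t-1]\mapsto[j,t]$, for $j=0,\ldots,m$. The program is:
\begin{enumerate}
\item Write $a_1^m\cdots a_n^m$.
\item For $i=1,\ldots,n$: optionally $a_i^m\mapsto w_{X_i}$, then
  optionally $a_i^m\mapsto w_{\neg X_i}$.
\item For $t=1,\ldots,m$: run $T_t$, then the \emph{mandatory}
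  instruction $[t,t-1]\mapsto[t,t]$, then $T_t$ again.
\item Run $T_{m+1}$, read $\Box^L$, and enter the last location $\ttf$.
\end{enumerate}
We lay the program out along a line. To get an acyclic machine, each
optional instruction is given a bypass labelled $!\epsilon$. To get a
single-path machine, each is made a cycle on its own location, which is
left by a rule labelled $!\epsilon$. Both machines have polynomial size
and start with an empty channel.

\runin{Correctness.}
Assume that some valuation satisfies $\phi$, and choose its true
literals in step~2. The channel then holds $L$ letters of stage $0$,
among which $[t,0]$ for each $t=1,\ldots,m$. In round $t$ of step~3, the
first $T_t$ rewrites the letters that precede the first $[t,t-1]$, the
mandatory instruction rewrites that letter, and the second $T_t$
rewrites the remaining ones. This restores the same word, now at
stage~$t$. Step~4 empties the channel. So $(\ttf,\epsilon)$ is reached
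without losses, using each optional instruction at most once.

Conversely, assume that $\ttf$ is reached. Only $m$ letters $a_i$ are
ever written, so step~2 chooses at most one of $X_i$ and $\neg X_i$.
Round $t$ reads a letter $[t,t-1]$, which can only descend from a letter
$[t,0]$ written in step~2. So every clause contains a chosen literal,
and $\phi$ is satisfiable.

\runin{Small alphabets.}
The converse direction only uses the fact that no letter is read more
often than it is written. So the reduction remains correct if each
letter of $\Gamma$ is counted in a unary channel of its own.

For one channel and two letters, encode the $k$-th letter of $\Gamma$ by
$1^k0^{|\Gamma|-k}$. Every instruction preserves length, and step~4 ends
by reading as many bits as step~1 wrote. Hence a run that reaches
$\ttf$ reads as many bits as it writes, and loses none. As all codewords
have the same length, it is the encoding of a run over $\Gamma$.

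\runin{Infinite behaviours.}
Every instruction replaces letters by later letters of $\Gamma$. So it
decreases some counter in the unary version, and the number of $0$'s in
the binary version. No cycle can therefore be iterated forever. Now add
a self-loop on $\ttf$ that writes a letter. If $\phi$ is satisfiable,
there is an unbounded run that visits $\ttf$ infinitely often. If not,
there is no infinite run, and by K\H{o}nig's Lemma only finitely many
configurations are reachable. All of the above holds for lossy and for
reliable channels alike. \qed

\section{Several channels}
\label{app-channels}

Suppose that there are several channels, all of which may lose messages
at each step. From the point of view of one channel, an action on
another channel is just $!\epsilon$, and $x\step{\sigma}y$ holds for
tuples of contents exactly when it holds on each channel. So
Proposition~\ref{prop-check} and Lemmas~\ref{lem-trim}
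and~\ref{lem-live} apply channel by channel. In
Proposition~\ref{prop-bound}, let $r_i$ count the letters on all
channels. When $n_i>Nr_i$, Lemma~\ref{lem-drop} removes exactly one turn
on every channel, so the bound is unchanged. Finally, call a cycle
increasing if it is increasing on at least one channel. Then
Lemma~\ref{lem-lasso} holds with the same proof, and
Theorem~\ref{thm-main} extends to any number of channels, given as part
of the input.

\end{document}
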